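\documentclass[aps,pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\Hin}{{\cal H}_{\rm in}}
\newcommand{\Hout}{{\cal H}_{\rm out}}
\newcommand{\R}{{\cal R}}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\qd}{\hfill$\Box$\medskip}

\begin{document}
\title{Networks with optimal program size for covariant operations and for all one-qubit operations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an arbitrary compact symmetry group it is determined when one network with a finite program register implements all covariant quantum operations exactly, and the smallest such register is found. In all other cases the register must grow as the error $\eps$ decreases. For two-qubit operations with $SU(2)\times U(1)$ symmetry or collective $SU(2)$ symmetry, the optimal numbers of program qubits are $\frac12\log(1/\eps)$ and $\log(1/\eps)$, up to additive constants. Without any symmetry, $\frac32\log(1/\eps)$ program qubits are necessary and sufficient, to leading order, for all one-qubit operations. Thus arbitrary noisy operations on a qubit cost no more than unitary ones. The best known upper bound in higher dimensions is also improved.
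\end{abstract}
\maketitle

\section{Introduction}

No fixed quantum network with a finite program register can perform infinitely many different unitary operations exactly \cite{NC}. Symmetry offers a way around this no-go theorem. Novotn\'y, Alber and Jex \cite{NAJ} constructed a network which performs every $SU(2)\times SU(2)$-covariant two-qubit operation, the operation being selected by the state of four auxiliary qubits. Gschwendtner, Bluhm and Winter \cite{GBW} showed that such a network exists whenever the group acts irreducibly on the input, and they found its minimal program dimension. For reducible inputs they gave only an upper bound for approximate implementations.

For unitary operations the price of an error $\eps$ is known. All unitaries in dimension $d$ require $\frac12(d^2-1)\log(1/\eps)$ program qubits to leading order \cite{YRC}, and a smooth $\nu$-parameter family requires $\frac\nu2\log(1/\eps)$ \cite{HYM}. For general operations from dimension $d$ to dimension $D$, Yoshida, Miyazaki and Murao \cite{YMM} obtained the upper bound $\frac12(d^2D-1)\log(1/\eps)$ and left the optimal cost as an open problem. For a single qubit these results place the optimal coefficient between $3/2$ and $7/2$.

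In the following it is first determined, for all compact groups and all finite-dimensional representations, when an exact network of the type of Ref.~\cite{NAJ} exists. Optimal approximate networks are then constructed for the cases in which $SU(2)\times SU(2)$ is reduced to one of its maximal connected subgroups. Finally the symmetry is dropped. The general coefficient is lowered to $d^2(D-1)/2$, and for one qubit the optimal coefficient is shown to be $3/2$. Table~\ref{tab} lists the consequences for one and two qubits.

Section II contains the definitions, a normal form of covariant operations, and three lemmas on which the constructions and lower bounds rest. The networks are presented in Sec.~III in order of decreasing symmetry.

\begin{table}[h]
\begin{tabular}{|c|c|c|c|}
\hline
system & symmetry & program qubits & source\\ \hline
two qubits & $SU(2)\times SU(2)$ & $2$ (exact) & \cite{NAJ,GBW}\\
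 & $SU(2)\times U(1)$ & $\ell/2+O(1)$ & Theorem \ref{two}\\
 & collective $SU(2)$ & $\ell+O(1)$ & Theorem \ref{two}\\
 & none & at most $24\ell+O(\log\ell)$ & Theorem \ref{general}\\ \hline
one qubit & irreducible & $O(1)$ (exact) & \cite{GBW}\\
 & reducible, not scalar & $\ell/2+O(1)$ & Theorem \ref{two}\\
 & none & $3\ell/2+O(\log\ell)$ & Theorem \ref{qubit}\\ \hline
\end{tabular}
\caption{Optimal program sizes, with $\ell=\log(1/\eps)$. In the two cases without symmetry the earlier upper bounds were $63\ell/2$ and $7\ell/2$ \cite{YMM}.}
\label{tab}
\end{table}

\section{Covariant operations and programmable networks}

\subsection{Basic definitions and normal form}

Let a compact group $G$ act unitarily on finite-dimensional spaces $\Hin$ and $\Hout$. A quantum operation, i.e.\ a completely positive trace-preserving map, is covariant if it intertwines the two actions. A {\it network} is an isometry $W:\Hin\otimes P\to\Hout\otimes E$, that is, a fixed unitary with blank ancillas. A possibly mixed program state $\pi$ on $P$ selects the operation
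\begin{equation}
\rho\mapsto {\rm Tr}_E\,W(\rho\otimes\pi)W^\dagger .
\end{equation}
Let $m(\eps)$ be the least $\dim P$ for which every covariant operation is obtained within $\eps$ in the distance $\frac12\|\cdot\|_\diamond$. Averaging a network over $G$ makes it covariant, with trivial action on $P$, and does not increase its error \cite{GBW}. Several networks can be combined on the direct sum of their program spaces, so that their dimensions add.

Logarithms are to base 2, and unmarked norms of operators are operator norms. Implicit constants depend only on the representations.

Decompose $\Hin=\bigoplus_a\R_a\otimes\C^{\mu_a}$ into inequivalent irreducible representations $\R_a$ with multiplicities $\mu_a\geq1$. The labels $a$ are called {\it sectors}. For any irreducible representation $\R_\lambda$ put
\begin{equation}
c_{a\lambda}=\mbox{multiplicity of $\R_a$ in }\Hout\otimes\R_\lambda ,\qquad c_a=\sum_\lambda c_{a\lambda}.
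\end{equation}
We call $\lambda$ {\it shared} if $c_{a\lambda}>0$ for two different sectors.

An operation is covariant if and only if it has an intertwining dilation with environment $\bigoplus_\lambda\R_\lambda\otimes E_\lambda$. This dilation is unique up to partial isometries on the spaces $E_\lambda$ \cite{Scutaru}. By Schur's lemma it amounts to a collection of arbitrary isometries
\begin{equation}\label{normal}
V_a:\C^{\mu_a}\to\bigoplus_\lambda\C^{c_{a\lambda}}\otimes E_\lambda .
\end{equation}
The operation from $\bigoplus_a\C^{\mu_a}$ to $\bigoplus_{a,\lambda}\C^{c_{a\lambda}}$ with dilation $\bigoplus_aV_a$ and environment $\bigoplus_\lambda E_\lambda$ will be called the {\it reduced operation}. Its Kraus operators can be chosen so that each lies in one of the {\it blocks} $\bigoplus_a{\rm Hom}(\C^{\mu_a},\C^{c_{a\lambda}})$. Covariant and reduced operations are in affine bijection.

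The two families have the same $m(\eps)$, up to a constant factor in $\eps$. In one direction, reducing a covariant network gives a network for the reduced operations. In the other direction, a covariant operation is recovered from its reduced operation by fixed pre- and postprocessing. One embeds all $\R_a$ in one common register and applies the reduced operation to the remaining register. Then one embeds $\bigoplus_a\R_a\otimes\C^{c_{a\lambda}}$ in $\Hout\otimes\R_\lambda$ and discards $\bigoplus_\lambda\R_\lambda$.

\subsection{Algebraic and analytic properties}

We say that a network {\it covers} an operation with defect $\eta$ if, for some unit vector $\psi\in P$,
\begin{equation}\label{cover}
\Big\|W(\,\cdot\otimes\psi)-\sum_jK_j\otimes e_j\Big\|\leq\eta .
\end{equation}
Here the $K_j$ lie in the linear span of the Kraus operators of the operation, and the vectors $e_j\in E$ are arbitrary. Covering a reduced operation covers the covariant one, because fixed pre- and postprocessing acts linearly on Kraus operators.

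Mixing is known to square the error in the synthesis of unitaries \cite{Campbell,HYM}. The first lemma is a version of this fact for noisy operations.

\begin{lemma}\label{square}
If a network with program space $P$ covers all extreme covariant operations with defect $\eta$, then $m(C\eta^2)\leq\dim P$ for a constant $C$.
\end{lemma}
\pf We use unnormalized Choi matrices. Let $H$ be a $G$-invariant Hermitian matrix with $\|H\|_2=1$. By averaging, the minimum of $\Tr HJ$ over all operations is attained at an extreme covariant operation $J_0$. This semidefinite program is strictly feasible. Hence there is a Hermitian $S$ on the input with
\[
H'=H-S\otimes I\geq0,\qquad \Tr S=\Tr HJ_0 .
\]
It follows that $H'J_0=0$ and $\|H'\|\leq\Tr H'=O(1)$. The program which covers $J_0$ yields a Choi matrix $J$ of weight $O(\eta^2)$ outside the support of $J_0$. Therefore $\Tr HJ-\Tr HJ_0=\Tr H'J=O(\eta^2)$, and averaging the network leaves $\Tr HJ$ unchanged.

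The operations of the averaged network form a compact convex set. A covariant operation at Hilbert--Schmidt distance $t$ from this set is separated from it with margin $t$ by some $H$ as above. Hence $t=O(\eta^2)$. \qd

The second lemma shows that certain continuous families need only very small programs. Its hypothesis is an analytic form of the relation between Kraus operators and program overlaps in Ref.~\cite{HZB}. Its proof uses Agler's hereditary functional calculus \cite{Agler}.

A {\it chart} consists of a set $\Omega\subset[-M,M]^p$, operators $K_1(x),\dots,K_r(x)$, and an $r\times r$ matrix $C(x,x')=C(x',x)^\dagger$, depending analytically on real parameters. Put
\begin{equation}\label{chart}
R(x,x')=\sum_{i,j}C_{ij}(x,x')K_i(x)^\dagger K_j(x')-I .
\end{equation}
At every $x_0\in\Omega$ we require the following.
\begin{itemize}
\item $C(x_0,x_0)\geq I/M$.
\item The functions $K_j$, $C$ and $R$ continue holomorphically to the polydiscs of radius $1/M$ around $x_0$ or $(x_0,x_0)$. There they are bounded by $M$, $M$ and $M\eta$, respectively.
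\end{itemize}
The numbers $M,p,r$ are always independent of the small parameter $\eta$.

\begin{lemma}\label{analytic}
For every chart there is a network with $\dim P=O(\log^p(1/\eta))$ and unit programs $\psi_x$, $x\in\Omega$, such that
$W(\,\cdot\otimes\psi_x)=\sum_jK_j(x)\otimes e_j+O(\eta)$ with $\|e_j\|=O(1)$. The constants depend only on $M,p,r$ and the dimensions.
\end{lemma}
\pf Boundedly many cubes of a fixed small size, centered in $\Omega$, cover $\Omega$. It suffices to treat one of them. Shift its center to $0$ and rescale the polydiscs to radius 1. On $\ell^2(\mathbb N_0^p)$ let $T_k$ be $\theta$ times the backward shift in the $k$th index, where $0<\theta<1$. These operators commute. For $|x_k|\leq\theta/2$ the vector
\[
f_x=\sum_\alpha(x/\theta)^\alpha|\alpha\rangle
\]
satisfies $T_kf_x=x_kf_x$. For a power series $F=\sum F_{\alpha\beta}x^\alpha x'^\beta$ put $\widehat F=\sum F_{\alpha\beta}\otimes(T^\alpha)^\dagger T^\beta$. Cauchy's estimates give
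\[
\|\widehat C-C(0,0)\otimes I\|\leq M[(1-\theta)^{-2p}-1],\qquad
\|\widehat R\|\leq M\eta(1-\theta)^{-2p}.
\]
Fix $\theta$ so small that the first bound is below $1/M$. Then $\widehat C\geq0$, so $\widehat C_{ij}=L_i^\dagger L_j$ with $\|L_j\|=O(1)$. Define
\[
W_0=\sum_j(I\otimes L_j)K_j(T),
\]
where $K_j(T)$ is given by the power series of $K_j$. In $W_0^\dagger W_0$ all adjoint shifts stand to the left of all shifts. Equation (\ref{chart}) therefore gives $W_0^\dagger W_0=I+\widehat R$. Thus $W=W_0(I+\widehat R)^{-1/2}$ is an isometry within $O(\eta)$ of $W_0$. Moreover,
\[
W_0(\,\cdot\otimes f_x)=\sum_jK_j(x)\otimes L_jf_x .
\]
Restrict $W$ to the span $P$ of the $|\alpha\rangle$ with all $\alpha_k\leq\log(1/\eta)$. The normalized projection $\psi_x$ of $f_x$ onto $P$ differs from $f_x/\|f_x\|$ by $O(\eta)$. \qd

One example will be used twice. Fix an isometry $V_0:\Hin\to\Hout\otimes\C^k$. The isometries $V$ with
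\begin{equation}\label{box}
\|V_0^\dagger V-I\|=O(\eta)
\end{equation}
lie in a single chart. Indeed, $V=V_0(I+\eta S)+\sqrt\eta\,N$ with $V_0^\dagger N=0$ and bounded $S,N$. With $S$ and $N$ as linear coordinates one has $V^\dagger V'=I+O(\eta)$. So one can take $r=1$, $K_1=V$ and $C=1$, and discard $\C^k$ afterwards.

Our lower bounds adapt the program recycling argument of Ref.~\cite{YRC}.

\begin{lemma}\label{lower}
(a) If $\lambda$ is shared, then $m(\eps)=\Omega(\eps^{-c_{b\lambda}/2})$ for every sector $b$.

(b) If $\mu_a\geq2$ and $c_a\geq2$ for some sector $a$, then $m(\eps)=\Omega(\eps^{-1/2})$.
\end{lemma}
\pf We work with reduced operations and purify the programs on an idle system. Suppose first that there is a contraction $T:P\to\C^q\otimes P$ such that every unit vector $v\in\C^q$ has a purified program with
\begin{equation}\label{catalyst}
\|T\psi_v-v\otimes\psi_v\|\leq\delta .
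\end{equation}
The $j$-fold iterate $T^{(j)}$ maps $\psi_v$ to $v^{\otimes j}\otimes\psi_v$ within $j\delta$. Put $n=\lfloor1/(2\delta)\rfloor$. Let $\Pi_j$ project onto the symmetric subspace of $(\C^q)^{\otimes j}$, let $d_j$ be its rank, and put $N=\sum_{j=0}^nd_j=\binom{n+q}{q}$. Define a contraction and a unit vector by
\[
F\psi=\bigoplus_{j=0}^n\sqrt{d_j/N}\;\Pi_jT^{(j)}\psi,\qquad
\phi_v=\bigoplus_{j=0}^n\sqrt{d_j/N}\;v^{\otimes j}.
\]
Then $\|F\psi_v-\phi_v\otimes\psi_v\|\leq1/2$. Hence the positive operator $F^\dagger(\phi_v\phi_v^\dagger\otimes I)F$ on $P$ has trace at least $1/4$. The average of $\phi_v\phi_v^\dagger$ over the unit sphere is $I/N$. Therefore $\dim P\geq N/4=\Omega(\delta^{-q})$. It remains to establish (\ref{catalyst}) with $\delta=2\sqrt{2\eps}$.

(a) We may assume $q=c_{b\lambda}>0$. Choose $a\neq b$ with $c_{a\lambda}>0$. Fix unit input vectors $\xi_a,\xi_b$ in these sectors and a unit vector $u\in\C^{c_{a\lambda}}$. By (\ref{normal}), for each unit $v\in\C^q$ some reduced operation acts on the span of $\xi_a,\xi_b$ as the isometry $\xi_a\mapsto u$, $\xi_b\mapsto v$. The remaining inputs are sent to orthogonal environment states. Testing the network on a maximally entangled input gives a vector $e$ with
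\[
\|W(\xi_a\otimes\psi_v)-u\otimes e\|\leq\sqrt{2\eps},\qquad
\|W(\xi_b\otimes\psi_v)-v\otimes e\|\leq\sqrt{2\eps}.
\]
Let $W_a=(u^\dagger\otimes I)W(\xi_a\otimes\cdot\,)$, and let $W_b$ be $W(\xi_b\otimes\cdot\,)$ followed by the projection of the output onto $\C^q$. Since $W$ is an isometry, $\|W_a^\dagger e-\psi_v\|\leq\sqrt{2\eps}$. Thus $T=(I\otimes W_a^\dagger)W_b$ satisfies (\ref{catalyst}).

(b) Take orthonormal inputs $\xi_0,\xi_1$ in sector $a$ and a phase $v$. Some reduced operation measures in a basis containing $\xi_\pm=(\xi_0\pm v\xi_1)/\sqrt2$ and records these two outcomes in two fixed output basis vectors. Let $S$ equal $\pm1$ on those vectors and $0$ elsewhere, and put $S'=W^\dagger(S\otimes I)W$. The expectation of $\pm S'$ in $\xi_\pm\otimes\psi_v$ is at least $1-2\eps$. Hence $\|(S'\mp I)\xi_\pm\otimes\psi_v\|\leq2\sqrt\eps$, and $T=(\xi_1^\dagger\otimes I)S'(\xi_0\otimes I)$ satisfies (\ref{catalyst}) with $q=1$. \qd

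\section{Quantum network implementations}

\subsection{Exact networks}

The following criterion completes the results of Refs.~\cite{NAJ,GBW}.

\begin{theorem}\label{exact}
All covariant operations can be implemented exactly with a finite program register if and only if no $\lambda$ is shared and $c_a=1$ whenever $\mu_a\geq2$. In that case
\begin{equation}
m(0)=\prod_ac_a .
\end{equation}
In every other case $m(\eps)=\Omega(\eps^{-1/2})$.
\end{theorem}
\pf If a condition fails, Lemma \ref{lower} applies. Suppose both hold. By the first condition every Kraus operator of a reduced operation acts on one sector only, so the operation begins by measuring $a$. By the second it then prepares a state $\tau_a$ on $\C^{c_a}$ which does not otherwise depend on the input. A network with the program $\bigotimes_a\tau_a$ measures $a$ and swaps the $a$th factor to the output.

Conversely, consider the $\prod_ac_a$ operations in which all $\tau_a$ are basis states. Any two of them give orthogonal outputs on some common input. Their programs therefore have orthogonal supports. \qd

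If input and output carry the same representation, the trivial $\lambda$ has $c_{a\lambda}=\mu_a$. In this case an exact network exists {\it only} if the representation is irreducible. For the group of Ref.~\cite{NAJ} there is one sector, with $c_a=4$.

\subsection{Networks with a conditional counter}

Let us now consider an input with two sectors $a=0,1$, each of multiplicity one. The network below contains a conditional shift, as in the programming of phase gates, coherent state exchange and catalytic coherence \cite{counter}. The additional idea is to let the sign of the counter select the Kraus operator.

\begin{theorem}\label{two}
Let $\Hin=\R_0\oplus\R_1$ with inequivalent summands. Suppose that $\lambda_0$ is shared, that $c_{1\lambda_0}=q$, and that all other $c_{a\lambda}$ are at most 1. Then
\begin{equation}
m(\eps)=\Theta(\eps^{-q/2}).
\end{equation}
\end{theorem}
\pf The lower bound is Lemma \ref{lower}(a).

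A reduced Kraus operator in block $\lambda$ is a pair $K=(u,v)$, acting as $|0\rangle\mapsto u$, $|1\rangle\mapsto v$. Suppose the Kraus operators in block $\lambda$ span $r_\lambda$ dimensions. Hermitian perturbations of the Choi matrix within these spans have $\sum r_\lambda^2$ real parameters, and trace preservation imposes two conditions. So an extreme operation has either one Kraus operator or two in different blocks. Call them $K_1,K_2$, with $K_2=K_1$ in the first case. Since $\sum\|u_i\|^2=\sum\|v_i\|^2$, they can be ordered and rescaled so that
\[
\|u_1\|=1\geq\|v_1\|,\qquad \|v_2\|=1\geq\|u_2\| .
\]
For even $n$ put $w_j=1-|j|/n$. The unnormalized program is $\psi=\bigoplus_{|j|<n}w_j\psi_j$, where
\begin{equation}
\psi_j=\begin{cases}
u_1^{\otimes(n-j)}\otimes v_1^{\otimes j}\otimes v_2^{\otimes n},& 0\leq j\leq n,\\
u_1^{\otimes n}\otimes u_2^{\otimes|j|}\otimes v_2^{\otimes(n-|j|)},& -n\leq j\leq0 .
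\end{cases}
\end{equation}
The network acts on the counter $j$ and the tensor factors as follows.
\begin{itemize}
\item On input $|0\rangle$ it leaves $j$ unchanged. It outputs one factor $u_1$ if $j\geq0$ and one factor $u_2$ if $j<0$.
\item On input $|1\rangle$ it first lowers $j$ by one. It outputs one factor $v_1$ if the new value is nonnegative and one factor $v_2$ otherwise.
\end{itemize}
The counter and the remaining factors form the environment. This is an isometry which depends only on the two blocks involved.

For a given final counter value $j$, the environment vector $f_j$ is the same for both inputs. Its weight is $w_j$ for input $|0\rangle$ and $w_{j+1}$ for input $|1\rangle$. Therefore
\[
\Big\|W(\,\cdot\otimes\psi)-K_1\otimes\sum_{j\geq0}w_jf_j-K_2\otimes\sum_{j<0}w_jf_j\Big\|^2
\leq\frac1{n^2}\sum_{|j|\leq n}\|\psi_j\|^2\leq\frac8{n^2}\|\psi\|^2 .
\]
The last step uses that $\|\psi_j\|$ is nonincreasing away from $j=0$ on either side, and that $w_j\geq1/2$ for $|j|\leq n/2$. The defect is thus $O(1/n)$.

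All factors of $\psi_j$ are scalars, except for at most $2n$ copies of one vector in $\C^q$. These copies lie in a symmetric subspace of dimension $O(n^{q-1})$. Summing over $j$ and over the finitely many pairs of blocks gives $\dim P=O(n^q)$. Lemma \ref{square} with $n=\Theta(\eps^{-1/2})$ completes the proof. \qd

Three cases of Table \ref{tab} follow.
\begin{itemize}
\item For $SU(2)\times U(1)$ the sector is the basis state of the second qubit. A block consists of a spin $0$ or $1$ and a change of charge, and $q=1$. The second qubit controls the decrement of the counter. The sign of the counter then selects a block. The block determines whether the first qubit undergoes the optimal NOT operation $\rho\mapsto\frac13\sum_{i=1}^3\sigma_i\rho\sigma_i$, and whether the second qubit is flipped.
\item For collective rotations $U\otimes U$ the sectors are the singlet and the triplet. The spins $\lambda=0,1,2$ have $(c_{0\lambda},c_{1\lambda})=(1,1),(1,2),(0,1)$, so $q=2$.
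\item A reducible, nonscalar representation on one qubit is a sum of two different characters, so $q=1$.
\end{itemize}

\subsection{Networks for operations without symmetry}

From now on $G$ is trivial, $\dim\Hin=d$ and $\dim\Hout=D\geq2$. The saving over Ref.~\cite{YMM} comes from the freedom to rotate the environment of a dilation.

\begin{theorem}\label{general}
For the set of all operations,
\begin{equation}
\log m(\eps)\leq\frac{d^2(D-1)}2\log\frac1\eps+O\Big(\log\log\frac1\eps\Big).
\end{equation}
\end{theorem}
\pf An extreme operation has at most $d$ Kraus operators \cite{Choi}. It therefore has a dilation $V:\C^d\to\C^D\otimes\C^d$. Every $gV$, with $g\in U(d)$ acting on the environment, is also a dilation. Put $\Delta(V,V')=\|V^\dagger V'-I\|$. We have $\|V-V'\|^2\leq2\Delta(V,V')$ and
\[
V^\dagger V''-I=(V^\dagger V'-I)+(V'^\dagger V''-I)+(V-V')^\dagger(V''-V').
\]
Hence $\sqrt\Delta$ is a unitarily invariant metric.

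Choose a maximal set $V_1,\dots,V_k$ with $\Delta(gV_i,V_j)>4\eta$ for all $g$ and all $i\neq j$. Every extreme operation then has a dilation in one of the $k$ charts (\ref{box}) centered at these points. By Lemmas \ref{square} and \ref{analytic} it suffices to prove
\begin{equation}\label{count}
k=O\big(\eta^{-d^2(D-1)}\log^d(1/\eta)\big).
\end{equation}

Near $V_i$ use the coordinates $V=V_ie^{iS}(I-N^\dagger N)^{1/2}+N$, with $S$ Hermitian and $V_i^\dagger N=0$. The ball $\Delta(V,V_i)\leq\eta$ contains all points with $\|S\|,\|N\|^2\leq\eta/2$. Its Haar measure is thus $\beta=\Omega(\eta^{d^2+d^2(D-1)})$. The $U(d)$-orbits of these $k$ balls are disjoint. If $gV$ and $g_0V$ lie in the same ball, then $\Delta(g_0^{-1}gV,V)\leq4\eta$. Integrating over independent Haar-random $g$ and $V$ gives
\begin{equation}\label{packing}
k\beta\leq{\rm Prob}\{\Delta(gV,V)\leq4\eta\}.
\end{equation}

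Write $g=e^{iH}$ with $\|H\|\leq\pi$. The Haar measure has a bounded density in $H$. On $[-\pi,\pi]$ one has $|t-\sin t|\leq2(1-\cos t)$. The event in (\ref{packing}) therefore implies $\|V^\dagger(I\otimes H)V\|\leq12\eta$.

A standard complex Gaussian $dD\times d$ matrix has the polar form $\Gamma=V|\Gamma|$, with $V$ Haar random and independent of $|\Gamma|$. With probability at least $1/2$, $\|\Gamma\|$ is below a fixed constant. So it suffices to bound the probability that $A=\Gamma^\dagger(I\otimes H)\Gamma$ is $O(\eta)$. For fixed $H$ this probability is at most a constant times
\[
\mathbb E\,e^{-\Tr A^2/4\eta^2}={\rm const}\cdot\eta^{d^2}\int e^{-\eta^2\Tr S^2}\prod_{i,j}(1-{\rm i}s_ih_j)^{-D}\,dS .
\]
Here $S$ runs over the Hermitian matrices, and $s_i,h_j$ are the eigenvalues of $S$ and $H$. Integrating over $S$ and $H$ in eigenvalue coordinates produces two squared Vandermonde determinants. Since $D\geq2$, Cauchy's determinant formula gives
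\[
\frac{\prod_{i<j}(s_i-s_j)^2(h_i-h_j)^2}{\prod_{i,j}|1-{\rm i}s_ih_j|^D}
\leq\Big|\det\Big[\frac1{1-{\rm i}s_ih_j}\Big]\Big|^2
\leq d!\sum_{\sigma}\prod_i\frac1{1+s_i^2h_{\sigma(i)}^2},
\]
where $\sigma$ runs over permutations. Each term factorizes into $d$ integrals
\[
\int_{\mathbb R}ds\,e^{-\eta^2s^2}\int_{-\pi}^\pi\frac{dh}{1+s^2h^2}=O(\log(1/\eta)).
\]
The probability in (\ref{packing}) is therefore $O(\eta^{d^2}\log^d(1/\eta))$, which proves (\ref{count}). \qd

\subsection{An optimal network for all one-qubit operations}

For $d=D=2$ Theorem \ref{general} gives the coefficient 2. Larger charts, adapted to the noise of the operation, reach the optimum.

\begin{theorem}\label{qubit}
For the set of all one-qubit operations,
\begin{equation}
\log m(\eps)=\frac32\log\frac1\eps+O\Big(\log\log\frac1\eps\Big).
\end{equation}
\end{theorem}
\pf By Theorem 1 of Ref.~\cite{HYM}, the one-qubit unitaries alone require $\frac32\log(1/\eps)-\frac92\log\log(1/\eps)-O(1)$ program qubits. For the upper bound we cover all extreme operations with defect $O(\eta)$ by $O(\eta^{-3}\log^2(1/\eta))$ charts. Lemmas \ref{square} and \ref{analytic} then give the claim.

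Up to unitaries at the input and output, every extreme one-qubit operation acts on the Bloch ball with diagonal $(\cos2v,\cos2u,\cos2u\cos2v)$ and translation $(0,0,\sin2u\sin2v)$ \cite{RSW}. Further rotations achieve $0\leq v\leq u\leq\pi/4$. Write $s=\tan^2u$ and $\tan v=b\tan u$, so that $s,b\in[0,1]$. With the Pauli matrices $X,Y,Z$ put
\[
B_1=I+sbZ,\qquad B_2=X+ibY,\qquad \chi=(1+s)(1+sb^2).
\]
The operation then has the dilation
\begin{equation}\label{dil}
V=\chi^{-1/2}\big(QB_1Q^\dagger U\otimes|0\rangle+\sqrt s\,QB_2Q^\dagger U\otimes|1\rangle\big),\qquad Q,U\in SU(2).
\end{equation}
Multiplying the Kraus operators by $Q_0^\dagger$ on the left and by $U_0^\dagger Q_0$ on the right changes $(Q,U)$ into $(Q_0^\dagger Q,\,Q_0^\dagger UU_0^\dagger Q_0)$. Choosing $Q_0,U_0$ from nets in $SU(2)$, we may thus assume
\begin{equation}\label{net}
\|Q-I\|\leq\delta_Q,\qquad\|U-I\|\leq\delta_U,
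\end{equation}
at the price of a factor $O(\delta_Q^{-3}\delta_U^{-3})$ in the number of charts. Below, $\theta$ is a sufficiently small and $L$ a sufficiently large absolute constant. A prime means evaluation at the second argument of a kernel. Three regions exhaust the parameter range.

\medskip
{\it 1. Almost unitary operations, $s\leq L\eta$.} Take $\delta_U=\eta$ and leave $Q$ unrestricted. Then (\ref{box}) holds with $V_0=I\otimes|0\rangle$. This region needs $O(\eta^{-3})$ charts.

\medskip
{\it 2. Nondegenerate operations, $sb^2\geq\eta$.} Round $s,b$ upwards to $s_0,b_0\leq1$ on geometric grids of ratio $1+\theta$. There are $O(\log^2(1/\eta))$ pairs. Take $\delta_Q=\theta b_0$ and $\delta_U=\theta s_0b_0$, which costs $O((s_0b_0^2)^{-3})=O(\eta^{-3})$. It remains to show that one chart suffices after these choices.

The Kraus span of (\ref{dil}) has the basis
\[
K_1=I+s_0b_0(Z+F_1),\qquad K_2=\sqrt{s_0}\,A,\qquad A=X+b_0(iY+F_2),
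\]
with $F_1,F_2=O(\theta)$. Use the real and imaginary parts of the entries of $F_1,F_2$ as free coordinates. Define
\begin{align*}
N_0&=K_1^\dagger K_1',& N_1&=s_0b_0(K_1^\dagger A'+A^\dagger K_1'),\\
N_2&=is_0(K_1^\dagger A'-A^\dagger K_1'),& N_3&=s_0A^\dagger A'.
\end{align*}
The traceless parts of these kernels, divided by $s_0b_0$, are polynomials in $s_0$, $b_0$ and the coordinates. At the origin they equal, respectively,
\[
2Z,\qquad 2(1+s_0b_0^2)X,\qquad-2(1+s_0)Y,\qquad-2Z .
\]
The last three are linearly independent, uniformly in $s_0,b_0\in[0,1]$. Hence the equation
\[
N_0+t_1N_1+t_2N_2+t_3N_3=t_0I
\]
has a unique solution on a polydisc of fixed radius, and this solution is holomorphic and uniformly bounded. At the origin $(t_1,t_2,t_3)=(0,0,1)$ and $t_0=(1+s_0)(1+s_0b_0^2)\in[1,4]$. On a smaller fixed polydisc $|t_0|\geq1/2$. Uniqueness gives $t_k(x,x')=\overline{t_k(x',x)}$ for real arguments. The matrix
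\[
C=\frac1{t_0}\begin{pmatrix}1&\sqrt{s_0}\,(b_0t_1+it_2)\\ \sqrt{s_0}\,(b_0t_1-it_2)&t_3\end{pmatrix}
\]
satisfies (\ref{chart}) with $R=0$ and equals $I/t_0$ at the origin. For small $\theta$ this is the required chart.

\medskip
{\it 3. Almost dephasing operations, $s>L\eta$ and $sb^2<\eta$.} Here $b<L^{-1/2}$. Choose a dyadic $s_0\in[s,2s)$, for which there are $O(\log(1/\eta))$ possibilities. Take $\delta_Q=\theta$ and $\delta_U=\theta s_0$, which costs $O(s_0^{-3})$.

The matrix $B_1^{-1}B_2$ has zero diagonal and off-diagonal entries $(1\pm b)/(1\pm sb)$. Its eigenvalues are $\pm\kappa$ with $\kappa=1+O(b^2)$. Its eigenvectors are $h_\pm=|\pm\rangle+O(b)$, where $X|\pm\rangle=\pm|\pm\rangle$. By (\ref{dil}),
\begin{equation}\label{eigen}
VU^\dagger Qh_\pm=QB_1h_\pm\otimes\chi^{-1/2}\big(|0\rangle\pm\kappa\sqrt s\,|1\rangle\big).
\end{equation}
The input vector $U^\dagger Qh_\pm$ and the output vector $QB_1h_\pm$ differ by $O(s)$, and both equal $|\pm\rangle+O(\theta+b)$. Rescale the inputs to $g_1,g_2$ and the outputs to $\phi_1,\phi_2$, so that in the basis $|+\rangle,|-\rangle$
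\begin{equation}\label{coord}
g_1=(1,-\bar y_1),\quad g_2=(y_2,1),\qquad \phi_1=(1,-\bar z_1),\quad\phi_2=(z_2,1).
\end{equation}
Then $|y_i|,|z_i|\leq1/4$, $y_i-z_i=O(s)$, and $z_2-z_1=\langle\phi_1,\phi_2\rangle=O(b)$.

Equation (\ref{eigen}) becomes $Vg_i=\phi_i\otimes e_i$. The rescaling multiplies the environment vectors by factors which are $1+O(s)$ and bounded away from zero. Hence the Gram matrix $\Gamma_{ij}=\langle e_i,e_j\rangle$ has entries $1+O(s)$ and determinant $\Omega(s)$. Since $V$ is an isometry, $\Gamma_{ij}\langle\phi_i,\phi_j\rangle=\langle g_i,g_j\rangle$. In particular,
\[
y_2-y_1=\Gamma_{12}(z_2-z_1).
\]
Round the complex number $\Gamma_{12}=1+O(s)$ to $\gamma$ on a grid of mesh $\sqrt{s_0\eta}$. This leaves $O(s_0/\eta)$ choices. Then round $y_1-\gamma z_1=O(s)$ to $\omega$ on a grid of mesh $\eta$. This leaves $O(s_0^2/\eta^2)$ choices. Together with (\ref{net}) there are $O(\eta^{-3})$ choices for each $s_0$. Because $(\Gamma_{12}-\gamma)(z_2-z_1)=O(b\sqrt{s\eta})=O(\eta)$, we obtain
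\begin{equation}\label{leaf}
y_i=\gamma z_i+\omega+O(\eta),\qquad i=1,2 .
\end{equation}

For each choice we build a chart whose coordinates are the real and imaginary parts of $z_1,z_2$. The set $\Omega$ consists of the values which arise from operations with this choice. Define $\tilde g_i$ by (\ref{coord}) with $y_i$ replaced by $\gamma z_i+\omega$. Define $K_i$ by $K_i\tilde g_j=\delta_{ij}\phi_i$, and put
\[
C_{ii}=\frac{\langle\tilde g_i,\tilde g_i'\rangle}{\langle\phi_i,\phi_i'\rangle},\qquad C_{12}=\gamma,\qquad C_{21}=\bar\gamma .
\]
For any two points of the chart, $\langle\tilde g_1,\tilde g_2'\rangle=\gamma(z_2'-z_1)=\gamma\langle\phi_1,\phi_2'\rangle$. Thus $C_{ij}\langle\phi_i,\phi_j'\rangle=\langle\tilde g_i,\tilde g_j'\rangle$ for all $i,j$, which is (\ref{chart}) with $R=0$.

The denominators $\langle\phi_i,\phi_i'\rangle$ and $\det(\tilde g_1,\tilde g_2)$ stay away from zero on polydiscs of fixed radius. Since $\gamma-1$ and $\omega$ are $O(s_0)$, all entries of $C$ equal $1+O(s_0)$ there. At a point of $\Omega$ we have $C-\Gamma=O(\sqrt{s\eta})=O(s/\sqrt L)$. For large $L$ the matrix $C$ is therefore positive, with determinant $\Omega(s_0)$.

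Now pass to the basis $K_1+K_2$, $\sqrt{s_0}(K_1-K_2)$. In this basis the kernel has diagonal entries $O(1)$ and off-diagonal entries $O(\sqrt{s_0})$. Its determinant on $\Omega$ is $\det C/(4s_0)=\Omega(1)$. So all requirements for a chart hold with uniform constants.

Finally, the Kraus span of the actual operation is spanned by the two operators $g_j\mapsto\delta_{ij}\phi_i$, because $e_1,e_2$ are independent. By (\ref{leaf}) these operators differ from the $K_i$ by $O(\eta)$. The network of Lemma \ref{analytic} thus covers the operation with defect $O(\eta)$. \qd

\section{Conclusion}

The symmetries which admit an exact programmable network have been classified, together with the minimal program dimension. If input and output carry the same representation, irreducibility is necessary as well as sufficient. When the two-qubit symmetry $SU(2)\times SU(2)$ is reduced to a maximal connected subgroup, a network with one conditional counter has optimal program dimension up to a constant factor. For one qubit the leading program size is now known under every symmetry, and without symmetry it equals that of the unitary operations.

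The results concern the size of the program at fixed system dimension. Gate counts have not been optimized. For general $d$ and $D$, Theorem \ref{general} is only an upper bound, and the optimal coefficient is not determined here.

\end{document}
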